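# Equations with one unknown in metabelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solvability of finite systems of equations with one unknown is decidable in free metabelian groups, in wreath products $A\wr\mathbb Z^r$ with $A$ finitely generated abelian, and in all finitely generated abelian-by-cyclic groups. The image of the solution set in the abelian quotient has a simple form and can be computed. On the other hand, $\mathbb Z\wr\mathbb Z^r$ has, for some $r$, a finitely generated subgroup in which one equation with one unknown is undecidable.

## 0. Introduction

An *equation with one unknown* in a group $G$ is an expression $w(x)=1$, where $w\in G*\langle x\rangle_\infty$. The *one-variable problem* for $G$ asks for an algorithm that decides whether a given finite system of such equations has a solution in $G$.

For free groups, the answer is classical ([Ly60], [Ap68], [Lo68], [CR00]):

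> *the solutions of a nontrivial equation with one unknown in a free group form a finite union of sets $\{au^nb\mid n\in\mathbb Z\}$, and their existence is decidable.*

For nilpotent groups, Repin [Re83] found an algorithm in class two and a finitely generated group of class three with no algorithm. Repin's group is metabelian, so no algorithm covers all finitely generated metabelian groups.

Arbitrary equations are undecidable in free metabelian groups [Ro79]. Lysenok and Ushakov [LU21] solved orientable quadratic equations in these groups and posed the problem of treating non-quadratic classes. Systems with many unknowns are undecidable in $\mathbb Z\wr\mathbb Z$, and even one quadratic equation is undecidable in a suitable abelian-by-cyclic group [D25]. The closest positive result is a recent theorem of Ushakov and Wang [UW26]:

> *solvability of a single equation with one unknown is decidable in the lamplighter group $(\mathbb Z/2\mathbb Z)\wr\mathbb Z$.*

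As far as we know, the one-variable problem has remained open for free metabelian groups and for abelian-by-cyclic groups. We solve it for both classes.

Call a subset of a free abelian group *thin* if it differs in finitely many elements from a finite union of cosets of cyclic subgroups. A thin set is specified by finite data. From these data, one can test emptiness and compute finite unions and intersections.

**Main theorem.** *Let $G$ and its free abelian quotient $B$ be one of the following:*

- a) *$G$ is free metabelian of finite rank at least two, and $B=G/G'$;*
- b) *$G$ is the restricted wreath product $A\wr B$, where $A$ is finitely generated abelian and $B$ is free abelian of finite rank;*
- c) *$G$ is finitely generated, and $B=G/M$ is infinite cyclic, where $M$ is an abelian normal subgroup.*

*Then, for any finite system of equations with one unknown in $G$, the image of its solution set in $B$ is thin or equal to $B$, and there is an algorithm computing this image. In particular, the one-variable problem for $G$ is decidable.*

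The algorithm is uniform in $G$. In case c), the group is given by a finite presentation of the $\mathbb Z[B]$-module $M$. This case includes $\mathbb Z\wr\mathbb Z$, the Baumslag–Solitar groups $\mathrm{BS}(1,n)$, and all groups $\mathbb Z^d\rtimes\mathbb Z$.

In case a), the proof gives more:

> *if not every element of $G$ is a solution, then the image of the solution set is thin, finitely many cosets of $G'$ consist entirely of solutions, and every other coset contains at most one solution.*

Section 1 shows that "cyclic" in c) cannot be replaced with "free abelian", and that b) does not pass to finitely generated subgroups. In Section 2, we reduce the theorem to a statement about modules, which is proved in Section 3. We give no complexity bounds and do not treat free solvable groups of larger derived length.

**Notation.** The group $B$ is written multiplicatively and has basis $t_1,\dots,t_r$. We put $R=\mathbb Z[B]$ and $S=R[X^{\pm1}]$. For an $R$-module $M$, the group $M\rtimes B$ consists of pairs $(b,\xi)$, where $b\in B$ and $\xi\in M$, with multiplication
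$$(b,\xi)(c,\eta)=(bc,\;c\xi+\eta).$$
We identify $b$ with $(b,0)$. Commutators are $[x,y]=x^{-1}y^{-1}xy$ and $[x,y,z]=[[x,y],z]$.

## 1. A cautionary example

Like Repin's theorem, the following example rests on Hilbert's tenth problem.

**Proposition 1.** *For some $r$, there is an ideal $I$ of $R$ such that solvability of one equation with one unknown is undecidable in the finitely generated group $H=I\rtimes B\subseteq R\rtimes B=\mathbb Z\wr\mathbb Z^r$.*

**Proof.** Take an undecidable recursively enumerable set $W\subseteq\mathbb N$. It is Diophantine [Mat93]. Introducing new variables for products, we obtain a fixed system of polynomial equations of degree at most two that has an integer solution with $n_1=w$ if and only if $w\in W$.

Homogenise these polynomials to degree two with a new variable $n_r$, and put the forms $n_r^2$ and $n_rn_1$ in front of them. The resulting tuple of quadratic forms $Q\colon\mathbb Z^r\to\mathbb Z^l$ satisfies
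$$w\in W\iff v_w:=(1,w,0,\dots,0)\in Q(\mathbb Z^r).$$
(If $n_r=-1$, change the signs of all variables.)

Let $\Delta$ be the ideal of $R$ generated by the elements $\varepsilon_i=t_i-1$. The products $\varepsilon_i\varepsilon_j$ with $i\le j$ form a $\mathbb Z$-basis of $\Delta^2/\Delta^3$. Define an additive map $\lambda\colon\Delta^2\to\mathbb Z^l$ by
$$\lambda(\Delta^3)=0,\qquad \lambda(\varepsilon_i\varepsilon_j)=\frac{\partial^2Q}{\partial n_i\,\partial n_j}.$$
For $b=\prod t_i^{n_i}$, we have $b-1\equiv\sum n_i\varepsilon_i\pmod{\Delta^2}$, and so $\lambda((b-1)^2)=2Q(n)$.

The kernel $I$ of $\lambda$ is an ideal, because $\Delta I\subseteq\Delta^3\subseteq I$. The group $H=I\rtimes B$ is finitely generated, because $R$ is Noetherian.

Put $a=(1,\varepsilon_1^3)\in H$. For $d\in\Delta^2$, put $a_d=(1,\varepsilon_1^3d)\in H$ and consider the equation
$$[x,t_1,t_1,t_1]\,a_d=[a,x,x].$$
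For $x=(b,\xi)$, it says that $\varepsilon_1^3(\xi+d)=\varepsilon_1^3(b-1)^2$, that is, $\xi=(b-1)^2-d$. This element lies in $I$ if and only if $2Q(n)=\lambda(d)$.

If $2v_w\notin\lambda(\Delta^2)$, then $w\notin W$. Otherwise, we find $d$ with $\lambda(d)=2v_w$, and the equation has a solution in $H$ exactly when $w\in W$. Thus an algorithm for $H$ would decide $W$. ∎

## 2. Modules and systems of equations

The first step is standard: embed the group in a split extension, solve the system in the abelian quotient, and regard what remains as linear equations over a group ring (cf. [Ma39], [KMR24], [UW26]).

**Lemma 1.** *For a word $w(x)$ with coefficients in $M\rtimes B$, one can compute a monomial $\gamma\in B\times\langle X\rangle$ and polynomials $f\in S$ and $g\in M[X^{\pm1}]$ such that*
$$w\bigl((b,\xi)\bigr)=\bigl(\gamma(b),\;f(b)\xi+g(b)\bigr)\quad\text{for all }b\in B,\ \xi\in M.$$

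**Proof.** A coefficient $(c,\eta)$ has the triple $(c,0,\eta)$. The letters $x$ and $x^{-1}$ have the triples $(X,1,0)$ and $(X^{-1},-X^{-1},0)$. A product of words with triples $(\gamma,f,g)$ and $(\gamma',f',g')$ has the triple $(\gamma\gamma',\ \gamma'f+f',\ \gamma'g+g')$. ∎

The groups in b) and c) have the form $M\rtimes B$ with $M$ a finitely generated module. A system $w_1=\dots=w_k=1$ in such a group becomes
$$\gamma_i(b)=1,\qquad f_i(b)\xi+g_i(b)=0\qquad(i=1,\dots,k).\tag{1}$$
For a fixed $b$, this is a linear system, and its solvability is decidable (see (A1) below). If some $\gamma_i\ne1$, there is at most one candidate for $b$, and we are done. Hence

> *we may assume that $\gamma_1=\dots=\gamma_k=1$.*

Consider the finitely generated $S$-module
$$C=M[X^{\pm1}]^k\big/\bigl\{(f_1\theta,\dots,f_k\theta)\bigm|\theta\in M[X^{\pm1}]\bigr\},$$
and let $g\in C$ be the class of $(g_1,\dots,g_k)$. The quotient $C/(X-b)C$ is the cokernel of the map $\xi\mapsto(f_1(b)\xi,\dots,f_k(b)\xi)$. Therefore the image of the solution set in $B$ is
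$$Z(C,g)=\{b\in B\mid g\in(X-b)C\}.$$
If $g=0$, this set is $B$.

In case b), decompose $A$ into infinite cyclic and primary cyclic summands. Then $C$ is a direct sum of modules
$$\Lambda^k/f\Lambda,\quad\text{where }f\in\Lambda^k,\ \ \Lambda=S/\nu S,\ \text{ and }\nu\text{ is zero or a prime power}.\tag{2}$$
The set $Z(C,g)$ is the intersection of the corresponding sets for the summands. So cases b) and c) follow from the next statement.

**Main theorem** (module form). *Let $C$ be a finitely generated $S$-module, and let $0\ne g\in C$. Suppose that $r=1$ or that $C$ has the form* (2). *Then $Z(C,g)$ is thin and can be computed.*

Case a) follows from it too. The Magnus embedding ([Ma39], [RS70]) identifies the free metabelian group $G$ of rank $r$ with
$$\{(b,\xi)\in R^r\rtimes B\mid\partial\xi=b-1\},\qquad\text{where }\partial\xi=\sum_j\xi_j(t_j-1).$$
For a word with coefficients in $G$, the triple from Lemma 1 satisfies $(X-1)f+\partial g=\gamma-1$. Indeed, this holds for the letters and is preserved by the product rule. Since $\gamma_i=1$, we get
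$$(X-1)f_i+\partial g_i=0.\tag{3}$$

Let $(b,\xi)$ be a solution of (1) in the wreath product $R^r\rtimes B$.

- If some $f_i(b)\neq0$, then $\xi$ is unique. By (3), $f_i(b)\,\partial\xi=f_i(b)(b-1)$, so $(b,\xi)\in G$.
- If all $f_i(b)$ vanish, then all $g_i(b)$ vanish, and the whole coset of $G'$ over $b$ consists of solutions. Unless all $f_i$ and $g_i$ are zero, this happens for finitely many $b$, as $R$ is a domain.

Thus the solution sets in $G$ and in $R^r\rtimes B$ have the same image in $B$.

Finally, suppose that $g=0$ in $C$, that is, $g_i=f_i\theta$ for some $\theta\in S^r$. Then (3) gives $f_i\cdot(X-1+\partial\theta)=0$. The second factor is nonzero, as one sees by setting all $t_j=1$. Hence all $f_i$ and $g_i$ are zero, and every element of $G$ is a solution. This yields the supplement to a) stated in the introduction.

## 3. Proof of the main theorem

We use four known algorithms.

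- **(A1)** For finitely presented modules over a finitely generated commutative ring, one can decide membership in finitely generated submodules and compute presentations of kernels of homomorphisms. For ideals of $\mathbb Z[y_1,\dots,y_n]$, one can eliminate variables and test primality ([BCM81], [GTZ88]).
- **(A2)** One can factor polynomials over an explicitly given finitely generated field ([FJ08], Chapter 19).
- **(A3)** (Noskov's lemma; [No82], see also [BCR94].) Given finitely many units of a finitely generated commutative ring, one can compute all multiplicative relations between them.
- **(A4)** (Baker–Győry; see [EG15], Chapter 4.) Given a number field and a finite set $\Sigma$ of its places containing the infinite ones, the equation $y+z=1$ has finitely many solutions in $\Sigma$-units, and they can be listed.

Put $Z=Z(C,g)$. By (A1), we can test whether any particular $b$ lies in $Z$.

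For a prime ideal $\mathfrak p$ of $S$, let $U(D)$ be the kernel of the map from $B$ to the unit group of $D=S/\mathfrak p$. We call $\mathfrak p$ and $D$

- *geometric* if $D=\Bbbk[B][X^{\pm1}]/(F)$, where $\Bbbk$ is $\mathbb Z$ or $\mathbb F_p$, and $F$ is zero or irreducible;
- *arithmetic* if $D$ is a subring of a number field.

These domains can be effectively enumerated by (A1). The fact we need about them, proved in Lemma 3 below, is that

> *if $D$ is geometric or arithmetic and $0\ne c\in D$, then all $b\in B$ for which $X-b$ is zero or divides $c$ in $D$ lie in finitely many computable cosets of $U(D)$; moreover, $U(D)$ is cyclic if $D$ is geometric.* $\quad(*)$

**Descent.** By a *chain* we mean a sequence
$$C=C_0\supseteq C_1\supseteq\dots\supseteq C_s=T,\qquad C_{i+1}=\ker(\varphi_i\colon C_i\to D_i),$$
where the $\varphi_i$ are homomorphisms of $S$-modules and each $D_i$ is geometric or arithmetic. We claim that

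> *for any chain, one can compute a finite union $E$ of cosets of the groups $U(D_i)$ such that an element $b\notin E$ lies in $Z$ if and only if $g\in(X-b)T$.* $\quad(**)$

Using $(*)$, include in $E$ all $b$ such that $X=b$ in some $D_i$. If $g\notin T$, take $j$ with $g\in C_j\setminus C_{j+1}$, and also include all $b$ such that $X-b$ divides $\varphi_j(g)$ in $D_j$.

Now let $b\notin E$ and $g=(X-b)y$ with $y\in C$. If $y\in C_i$, then $g\in C_i$ and
$$\varphi_i(g)=(X-b)\varphi_i(y).$$
The left-hand side is zero, since otherwise $i=j$ and $b\in E$. As $X-b\neq0$ in the domain $D_i$, we obtain $y\in C_{i+1}$. By induction, $y\in T$. The converse implication in $(**)$ is obvious.

**Construction of chains.** By primary decomposition, $C$ embeds in a finite direct sum $\bigoplus N_{\mathfrak p}$ over its associated primes, where $N_{\mathfrak p}$ is a module of finite length over the local ring $S_{\mathfrak p}$. (Take the localised coprimary quotients of $C$.)

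Select some associated primes, all geometric or arithmetic. Take composition series of the selected $N_{\mathfrak p}$, one after another, and pull them back to $C$. Each factor is a finitely generated submodule of the fraction field of some $S/\mathfrak p$, so it embeds in $S/\mathfrak p$. We obtain a chain whose last term $T$ embeds in the sum of the unselected $N_{\mathfrak p}$.

Whenever we know that a chain with some decidable property exists, we can find one by exhaustive search, using (A1).

**Reduction to a line.** If $C$ has the form (2), then all its associated primes are geometric (Lemma 2 below). Selecting all of them, we get a chain with $T=0$. Since $g\ne0$, statements $(*)$ and $(**)$ place $Z$ in finitely many computable cosets of cyclic subgroups. If $r=1$, then $B$ itself is such a coset. One-element cosets are checked directly. So, in both cases,

> *it suffices to show, for given $b_0\in B$ and $1\ne u\in B$, that the set $\{n\in\mathbb Z\mid b_0u^n\in Z\}$ is periodic outside a finite interval, with computable period and interval.*

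Here "periodic outside an interval" means that, outside it, membership depends only on the residue of $n$. For $r=1$, we take $b_0=1$ and $u=t_1$.

**Reduction to unipotent action.** Now select the associated primes modulo which $u$ has infinite order. They are geometric or arithmetic. For modules (2), this is Lemma 2. For $r=1$, recall that a prime ideal in a Laurent polynomial ring in two variables over a field is zero, principal or maximal. Hence a quotient domain of $S$ is geometric, arithmetic or a finite field, and the last possibility is excluded.

Every unselected prime $\mathfrak p$ contains some $u^q-1$ with $q\ge1$, and a power of $\mathfrak p$ kills $N_{\mathfrak p}$. Thus there are a chain and positive integers $q,e$ such that
$$u\text{ has infinite order in each }D_i,\qquad (u^q-1)^e\,T=0.$$
Both conditions are decidable by (A1) and (A3), so we can find such a chain.

A coset of $U(D_i)$ contains at most one element of $b_0\langle u\rangle$. By $(**)$, for all $n$ outside a computable finite set,
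$$b_0u^n\in Z\iff g\in(X-b_0u^n)T.\tag{4}$$
If $g\notin T$, we are done, so assume that $g\in T$.

Treat the residues of $n$ modulo $q$ separately: let $n=j+qm$ with $j$ fixed. For all integers $m$,
$$u^{n}\equiv u^j\sum_{i<e}\binom mi(u^q-1)^i\pmod{(u^q-1)^e}.\tag{5}$$
So the dependence on $m$ is now polynomial. There are three cases.

- *$C$ has the form* (2) *with $\nu\neq0$.* The binomial coefficients in (5) are periodic modulo $\nu$, with period $\nu\cdot e!$. Hence so is the right-hand side of (4).

- *$C=S^k/fS$.* The module $T$ consists of all elements of $C$ killed by $(u^q-1)^e$, because $u^q-1\ne0$ in every $D_i$. Since $0\ne g\in T$, we have $f\ne0$. Write $f=df'$, where $d\in S$ and the coordinates of $f'$ have no common divisor.

  The torsion submodule of $C$ is $f'S/fS\cong S/dS$. Therefore $T\cong S/cS$, where $c=\gcd(d,(u^q-1)^e)$. Write $u=v^l$, where $l>0$ and $v$ belongs to a basis of $B$. We may take $c$ to be a monic polynomial in $v$ with constant term $\pm1$, so $R/cR$ has an explicit $\mathbb Z$-basis of monomials.

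  The element $g$ corresponds to some $h\in(R/cR)[X^{\pm1}]$, and the right-hand side of (4) says that $h(b_0u^n)=0$ in $R/cR$. By (5), this is a finite system of polynomial equations in $m$ with rational coefficients. Its set of integer solutions is $\mathbb Z$ or a computable finite set.

- *$r=1$.* Here $T$ is a finitely presented module over $R_0[X^{\pm1}]$, where $R_0=\mathbb Z[u^{\pm1}]/(u^q-1)^e$ is free of finite rank over $\mathbb Z$. Let $P(X)$ be a presentation matrix of $T$, and let the column $h(X)$ represent $g$.

  The right-hand side of (4) says that $P(u^n)y=h(u^n)$ is solvable over $R_0$. In a $\mathbb Z$-basis of $R_0$, this is a linear system in integer unknowns. By (5), its coefficients are polynomials in $m$, and Lemma 4 below applies.

Three lemmas are left to prove.

**Lemma 2.** *All associated primes of a module of the form* (2) *are geometric.*

**Proof.** An associated prime of an extension is associated with the submodule or with the quotient.

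Let $\nu$ be zero or prime, so that $\Lambda$ is a unique factorisation domain. If $f=0$, then $C$ is free. Otherwise, write $f=df'$, where the coordinates of $f'$ have no common divisor. Then $C$ has the submodule $f'\Lambda/f\Lambda\cong\Lambda/d\Lambda$, and the quotient $\Lambda^k/f'\Lambda$ is torsion-free. So every associated prime is zero or principal in $\Lambda$.

Let $\nu=p^l$ with $l>1$. The module $C/pC$ has the form (2) with $\nu=p$. For $pC$, there are two possibilities.

- If $f=pf'$, then $pC=p\Lambda^k/pf'\Lambda$.
- If $f\not\equiv0\pmod p$, then $f\Lambda\cap p\Lambda^k=pf\Lambda$, because $\Lambda/p\Lambda$ is a domain. So $pC\cong p\Lambda^k/pf\Lambda$.

Either way, $pC$ has the form (2) with $\nu=p^{l-1}$, and induction applies. ∎

**Lemma 3.** *Statement $(*)$ holds.*

**Proof.** For a nonzero element $\rho=\alpha/\beta$ of the fraction field of $D$, the set of $b\in B$ equal to $\rho$ in this field is empty or a coset of $U(D)$. We compute it by applying (A3) to $t_1,\dots,t_r,\rho\in D[1/(\alpha\beta)]$. This deals with the equality $X=b$. It also shows that it is enough to list finitely many possible values, in the fraction field, of those $b$ for which $X-b$ divides $c$.

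*Let $D$ be arithmetic.* Choose a finite set $\Sigma$ of places, containing the infinite ones, such that $t_1,\dots,t_r,X,c$ are $\Sigma$-units. Then $D$ consists of $\Sigma$-integers, so a divisor $X-b$ of $c$ is a $\Sigma$-unit. Now apply (A4) to
$$\frac bX+\frac{X-b}X=1.$$

*Let $D$ be geometric, with $F$ involving at most one power of $X$.* Then $D=D'[X^{\pm1}]$ for a quotient domain $D'$ of $R$. Here $X-b$ divides $c$ exactly when $b$ is a root of the nonzero polynomial $c$. The roots are found by (A2).

*Let $D$ be geometric, with $F$ involving at least two powers of $X$.* Lift $c$ to $\tilde c\in\Bbbk[B][X^{\pm1}]$. By Gauss's lemma, $F$ and $\tilde c$ are coprime over the fraction field of $\Bbbk[B]$. So we can find a nonzero $\rho\in\Bbbk[B]$ in the ideal $(F,\tilde c)$. If $X-b$ divides $c$ in $D$, then $\rho\in(F,X-b)$, and hence
$$F(b)\ \text{ divides }\ \rho\ \text{ in }\ \Bbbk[B].$$

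We bound $b$ by comparing degrees (bounds of this kind over $\mathbb F_2[t^{\pm1}]$ appear in [UW26]). The *$i$-th width* of a nonzero Laurent polynomial is the difference between the largest and the smallest exponents of $t_i$ in it. Widths add under multiplication.

Let all exponents of $t_i$ in $F$ lie in $[-L,L]$, and let $b=\prod t_i^{n_i}$. If $|n_i|>2L$, then terms with different powers of $X$ cannot cancel in $F(b)$, so the $i$-th width of $F(b)$ is at least $|n_i|-2L$. Therefore $|n_i|$ is at most $2L$ plus the $i$-th width of $\rho$. This leaves a finite list of candidates for $b$.

Finally, let $D$ be geometric and $1\ne u\in U(D)$. Write $u=v^l$, where $v$ belongs to a basis of $B$. Then $F$ divides $v^l-1$, so up to a unit $F$ is a polynomial in $v$ with at least two terms. This determines $v$ up to inversion, whence $U(D)\subseteq\langle v\rangle$. ∎

The last lemma is essentially known (cf. [BI05]); we include a proof.

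**Lemma 4.** *Let $P$ be a matrix and $h$ a column over $\mathbb Q[Y]$. The set of integers $m$ for which $P(m)y=h(m)$ has an integer solution $y$ is periodic outside a finite interval. The period and the interval are computable.*

**Proof.** Bring $P$ to Smith normal form over $\mathbb Q[Y]$. For every $m$, the system becomes equivalent to
$$d_i(m)\,V_i(m)\,y=w_i(m)\quad(i\le s),\qquad 0=w_i(m)\quad(i>s).$$
Here $d_i\ne0$ and $w_i$ are polynomials, and $V_1,\dots,V_s$ are rows of a matrix invertible over $\mathbb Q[Y]$.

If $w_i\ne0$ for some $i>s$, then $m$ is a root of $w_i$.

Suppose that $w_i=d_ia+\rho$ for some $i\le s$, where $\rho\neq0$ and $\deg\rho<\deg d_i$. If $y$ is a solution and $d_i(m)\ne0$, then the number
$$\rho(m)/d_i(m)=V_i(m)y-a(m)$$
lies in $\frac1N\mathbb Z$ for a fixed computable $N$. This fails for all $|m|$ beyond a computable bound, since the fraction is then nonzero and smaller than $1/N$ in absolute value.

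In the remaining case, away from the roots of the $d_i$, the system is equivalent to $V(m)y=a(m)$. Here $V$ has rows $V_1,\dots,V_s$, and $a$ is a polynomial column. The matrix $V$ has a right inverse over $\mathbb Q[Y]$. After clearing denominators, $V$ and $a$ have entries in $\mathbb Z[Y]$, and $VV'=N\cdot\mathrm{Id}$ for some matrix $V'$ over $\mathbb Z[Y]$ and some positive integer $N$.

The image of the integer matrix $V(m)$ therefore contains $N\mathbb Z^s$. So the system is solvable over $\mathbb Z$ if and only if it is solvable modulo $N$, and this depends only on $m$ modulo $N$. ∎

The main theorem is proved.
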